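\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\Cc}{\mathcal C_c^\infty}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Exponents of Riesz and Reverse Riesz Inequalities]{The Exponents of the Riesz and Reverse Riesz Inequalities on Complete Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A complete Riemannian manifold carries three sets of exponents: those of the Riesz inequality, of the reverse Riesz inequality, and of the Hodge projector. We determine exactly which triples of sets occur. The Hodge range can be any interval containing $2$ and symmetric under duality. Independently of it, the reverse Riesz range can be the union of $[2,\infty)$ with any open subset of $(1,2)$, and it is always of this form. The Riesz range is either $(1,2]$ or is given by an explicit formula in the other two. Every triple obeying these rules occurs on a surface of bounded geometry.

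We also find all possible ranges of the reverse inequality under volume doubling and Gaussian heat kernel bounds, which answers a question of Auscher and Coulhon. Even under two-sided Gaussian bounds, the inequality can fail exactly on a Cantor set of exponents.
\end{abstract}

\maketitle

\tableofcontents

{\renewcommand\thefootnote{}%
\footnotetext{\textit{2020 Mathematics Subject Classification.} 42B20, 58J35, 46B70.}%
\footnotetext{\textit{Keywords and Phrases.} Riesz transform, reverse Riesz inequality, Hodge projector, manifolds with ends, Hardy inequality.}}

\section{Introduction}

By the theorems of Riesz \cite{R} and of Calder\'on and Zygmund \cite{CZ}, the gradient and the square root of the Laplacian on $\mathbb R^n$ have comparable $L^p$ norms for $1<p<\infty$. Strichartz \cite{S} asked for which complete manifolds, and for which $p$, this remains true. The comparison consists of two inequalities, and they turned out to behave quite differently. The purpose of this paper is to find all the relations between their ranges of validity.

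Throughout, $M$ is a complete, connected, non-compact Riemannian manifold with measure $\mu$, and $\Delta=d^*d$. The Riesz transform $R=d\Delta^{-1/2}$, taken to be zero on $\ker\Delta$, is a partial isometry from $L^2(M)$ to $L^2(T^*M)$. The Hodge projector $\Pi=RR^*$ is the orthogonal projection onto the closure of $d\,\Cc(M)$. For $1<p<\infty$ we consider the Riesz inequality, the reverse Riesz inequality and the Hodge estimate:
\begin{align}
\|df\|_p&\le C\|\Delta^{1/2}f\|_p &&\forall f\in\Cc(M),\tag{$\mathrm R_p$}\label{Rp}\\
\|\Delta^{1/2}f\|_p&\le C\|df\|_p &&\forall f\in\Cc(M),\tag{$\mathrm{RR}_p$}\label{RRp}\\
\|\Pi\omega\|_p&\le C\|\omega\|_p &&\forall \omega\in\Cc(T^*M).\tag{$\Pi_p$}\label{Pip}
\end{align}
We write $p'=p/(p-1)$. By duality, \eqref{Rp} implies $(\mathrm{RR}_{p'})$; see \cite{CD}.

We begin with what is known about \eqref{Rp}. Coulhon and Duong \cite{CD2} proved it for $1<p\le2$ when the volume $V(x,t)=\mu(B(x,t))$ and the heat kernel $h_t$ satisfy
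\begin{gather}
V(x,2t)\le CV(x,t),\tag{$\mathrm D$}\label{D}\\
h_t(x,x)\le C/V(x,\sqrt t).\tag{$\mathrm{DUE}$}\label{DUE}
\end{gather}
Their conjecture that no assumption is needed was recently proved by Chen, Jiang, Li and Li \cite{CJLL}. For $p>2$ the answer depends on $M$. Sufficient conditions are given in \cite{B,ACDH,CDLY}. On manifolds with several ends, the inequality typically stops at a finite exponent \cite{CCH,HS}.

The reverse inequality is therefore in question only for $p<2$. Auscher and Coulhon \cite{AC} proved it for $p$ close to $2$ under \eqref{D} and the Poincar\'e inequality on balls $B$ of radius $t$,
\begin{equation}\tag{$\mathrm P_2$}\label{P2}
\int_B|f-f_B|^2d\mu\le Ct^2\int_B|df|^2d\mu ,
\end{equation}
a pair of conditions equivalent to two-sided Gaussian bounds for $h_t$. They asked what can be said for $p<2$ under \eqref{D} and \eqref{DUE} alone \cite[Introduction, item 2]{AC}. On Vicsek manifolds \eqref{RRp} fails for all $p<2$ \cite{CCFR}. In contrast, He \cite{He1} showed that it holds for every $p$ on connected sums of products $\mathbb R^{n_i}\times\mathcal M_i$ with $n_i\ge3$, where the Riesz range is $(1,\min n_i)$. Further results, based on Hardy inequalities, are in \cite{DR,He3}. On the broken line of dimension $\nu\in(1,2)$, \cite[Theorem 5.1]{He1} leaves out the single exponent $p=\nu$. For certain Grushin operators, He \cite{He2} later showed that one isolated exponent really fails.

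The Hodge projector is the expected link between the two inequalities. According to \cite[Lemma 0.1]{AC}, \eqref{Pip} and $(\mathrm{RR}_{p'})$ together give \eqref{Rp}. He and Sikora \cite{HeS} observed that the argument applies the reverse inequality to functions without compact support, and they justified this step for a class of manifolds with ends.

\begin{definition}
We denote by $\cR(M)$, $\cS(M)$ and $\cH(M)$ the sets of $p\in(1,\infty)$ for which \eqref{Rp}, \eqref{RRp} and \eqref{Pip}, respectively, hold on $M$.
\end{definition}

Our main result is a complete classification of these sets.

\begin{theorem}\label{thm_main}
For every $M$, the sets $\cR=\cR(M)$, $\cS=\cS(M)$ and $\cH=\cH(M)$ have the following properties.
\begin{itemize}
\item[(a)] $\cH$ is an interval which contains $2$ and is invariant under $p\mapsto p'$.
\item[(b)] $\cS$ contains $[2,\infty)$, and $\cS\cap(1,2)$ is open.
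\item[(c)] Either $\cR=(1,2]$, or
\begin{equation}\label{eq_formula}
\cR=(1,2]\cup\{p>2:\ p\in\cH\ \text{and}\ [p',2]\subset\cS\}.
\end{equation}
\end{itemize}
Conversely, let $N\ge2$, and let $\cR,\cS,\cH\subset(1,\infty)$ satisfy {\rm(a)}, {\rm(b)} and {\rm(c)}. Then there is a complete $N$-dimensional manifold $M$ of bounded geometry with $\cR(M)=\cR$, $\cS(M)=\cS$ and $\cH(M)=\cH$.
\end{theorem}

Thus the Hodge estimate and the reverse inequality are independent of each other, and together they determine the Riesz range up to one binary choice. In particular, the implication of \cite[Lemma 0.1]{AC} is false in general when \eqref{RRp} is understood on $\Cc(M)$, and (c) is what remains of it.

The examples for Theorem \ref{thm_main} have infinitely many ends and exponential growth. Our second result shows that the freedom in (b) persists in the classical setting, and it answers the question of Auscher and Coulhon.

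\begin{theorem}\label{thm_doubling}
Let $U\subset(1,2)$.
\begin{itemize}
\item[(i)] There is a manifold $M$ satisfying \eqref{D} and \eqref{DUE} with $\cS(M)\cap(1,2)=U$ if and only if $U$ is open.
\item[(ii)] There is a manifold $M$ satisfying \eqref{D} and \eqref{P2} with $\cS(M)\cap(1,2)=U$ if and only if $U$ is open and contains $(2-\epsilon,2)$ for some $\epsilon>0$.
\end{itemize}
In both cases one can take $M=\mathbb R^2\times S^1$ with a metric of bounded curvature.
\end{theorem}

\section{Lower Bounds Along the \texorpdfstring{$L^p$}{Lp} Scale}

In this section we collect the tools that hold on every $M$. We write $A\lesssim B$ for $A\le CB$, and $A\simeq B$ when also $B\lesssim A$. We use two recent theorems.

\begin{theorem}[{\cite[Theorem 1.1 and Corollary 1.2]{CJLL}}]\label{thm_CD}
The operator $R$ is bounded on $L^q$ for $1<q\le2$.
\end{theorem}

Hence, for $p\ge2$, the adjoint $R^*$ is bounded on $L^p$. Since $R^*df=\Delta^{1/2}f$, this gives \eqref{RRp} for $p\ge2$.

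\begin{theorem}[{\cite[Theorem A(i) and Remark 1.1]{He3}}]\label{thm_He}
Let $\rho$ be a positive Lipschitz function on $M$ with $\mathrm{Ric}\ge-C\rho^{-2}$. Then, for $1<q<\infty$,
\[
\|\Delta^{1/2}f\|_q\lesssim\|df\|_q+\|f/\rho\|_q\quad\forall f\in\Cc(M).
\]
\end{theorem}

We also use two standard facts. The first is the formula
\begin{equation}\label{eq_sub}
\Delta^{1/2}f=\frac1{2\sqrt\pi}\int_0^\infty(f-e^{-t\Delta}f)\,t^{-3/2}dt ,
\end{equation}
which shows that $\Delta^{1/2}\Cc\subset L^1\cap L^\infty$.

For the second, let $\mathsf mg$ be the mean of $g$ if $\mu(M)<\infty$, and $\mathsf mg=0$ otherwise. Then $\Delta^{1/2}\Cc$ is dense in $L^2\cap L^p\cap\ker\mathsf m$ for the norm $\|\cdot\|_2+\|\cdot\|_p$. Indeed, if $u\in L^2+L^{p'}$ and $|u|$ is subharmonic, then $|u|$ is constant, by Yau's theorem \cite{Y} applied to $(|u|-1)_+$ and then to $|u|$. So $\Cc$ is a core for $\Delta$, hence for $\Delta^{1/2}$, on $L^2\cap L^p$, and only constants can annihilate $\Delta^{1/2}\Cc$. In particular, \eqref{Rp} is equivalent to the boundedness of $R$ on $L^p$.

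The next lemma is due to \v Sne\u\i berg \cite{Sn}. We include the short proof for Lebesgue spaces.

\begin{lemma}\label{lem_Sn}
Let $1<a<b<\infty$, and let $T$ be a linear operator between sections of Hermitian bundles over $M$ which is bounded on $L^a$ and on $L^b$. Then $\kappa_T(s)=\inf\{\|Tf\|_s:\|f\|_s=1\}$ is continuous on $(a,b)$.
\end{lemma}

\begin{proof}
Put $1/s(z)=(1-z)/a+z/b$ and $1/s'(z)=1-1/s(z)$, and fix $\theta,\eta\in[\epsilon,1-\epsilon]$. Take $f,g$ with $|f|,|g|$ simple and $\|f\|_{s(\theta)}=\|g\|_{s'(\eta)}=1$. Set
\[
f_z=|f|^{s(\theta)/s(z)-1}f,\qquad g_z=|g|^{s'(\eta)/s'(z)-1}g .
\]
The bilinear pairing $\Psi(z)=\int Tf_z\cdot g_z\,d\mu$ is holomorphic on $0<\operatorname{Re}z<1$. It is bounded there by the larger of the two norms of $T$. By Cauchy's estimate,
\[
|\Psi(\eta)|\le|\Psi(\theta)|+C_{\epsilon,T}|\theta-\eta|\le\|Tf\|_{s(\theta)}+C_{\epsilon,T}|\theta-\eta| .
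\]
The supremum of the left side over $g$ is $\|Tf_\eta\|_{s(\eta)}\ge\kappa_T(s(\eta))$. Now take the infimum over $f$, and then exchange $\theta$ and $\eta$.
\end{proof}

Finally, we record the argument of \cite[Lemma 0.1]{AC} with the hypothesis it needs. Let $W_q$ be the closure of $d\,\Cc(M)$ in $L^q(T^*M)$.

\begin{lemma}\label{lem_AC}
Let $p>2$ and $q=p'$. Then \eqref{Rp} holds if and only if \eqref{Pip} and $(\mathrm{RR}_q)$ hold and
\begin{equation}\label{eq_W}
\Pi\omega\in W_q\quad\forall\omega\in\Cc(T^*M).
\end{equation}
\end{lemma}

\begin{proof}
Assume \eqref{Rp}. Then $R$ and $R^*$ are bounded on $L^p$ and on $L^q$, which gives \eqref{Pip} and $(\mathrm{RR}_q)$. Choose $f_n\in\Cc$ with $\Delta^{1/2}f_n\to R^*\omega$ in $L^q$. Then $df_n=R\Delta^{1/2}f_n\to\Pi\omega$ in $L^q$, which is \eqref{eq_W}.

Conversely, let $df_n\to\Pi\omega$ in $L^q$. For $\phi\in\Cc$,
\[
|\langle d\phi,\omega\rangle|=\lim|\langle d\phi,df_n\rangle|=\lim|\langle\Delta^{1/2}\phi,\Delta^{1/2}f_n\rangle|\lesssim\|\Delta^{1/2}\phi\|_p\|\Pi\omega\|_q .
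\]
Since $\Pi$ is self-adjoint, $\|\Pi\omega\|_q\lesssim\|\omega\|_q$, and \eqref{Rp} follows.
\end{proof}

\section{Proof of the Main Result: The Restrictions}

In this section we prove (a), (b) and (c). The idea is to read both inequalities as lower bounds for operators that are already known to be bounded. Condition \eqref{eq_W} then never has to be checked: once it holds at one exponent, a continuity argument carries it along.

\begin{proof}[Proof of Theorem \ref{thm_main}, first part]
Property (a) follows from self-adjointness and interpolation.

For (b), the operator $Tg=(Rg,\mathsf mg)$ is bounded on $L^q$ for $1<q\le2$ by Theorem \ref{thm_CD}. So $\kappa=\kappa_T$ is continuous on $(1,2)$. Since $R\Delta^{1/2}f=df$, the density of $\Delta^{1/2}\Cc$ shows that $(\mathrm{RR}_q)$ holds exactly when $\kappa(q)>0$. This proves (b).

For (c), note that $\cR$ is an interval containing $(1,2]$. By Lemma \ref{lem_AC} it is contained in the right side of \eqref{eq_formula}. Suppose that $\cR\neq(1,2]$, and let $p>2$ satisfy $p\in\cH$ and $[p',2]\subset\cS$. We must show that $p\in\cR$.

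Fix $s_0\in\cR\cap(2,p)$. The operator
\[
T'\omega=(R^*\omega,\ \omega-\Pi\omega)
\]
is bounded on $L^2$ and on $L^p$, so $\beta=\kappa_{T'}$ is continuous on $[s_0,p)$. Testing with $\omega=df$ gives
\begin{equation}\label{eq_beta}
\beta(s)\|df\|_s\le\|\Delta^{1/2}f\|_s\quad\forall f\in\Cc(M).
\end{equation}
Hence $\beta(s)>0$ implies $s\in\cR$.

Conversely, let $s\in\cR\cap[s_0,p)$ and $\omega\in\Cc(T^*M)$. Then $R^*\omega\in L^{s'}$ and $T(R^*\omega)=(\Pi\omega,0)$. Therefore
\[
\|R\|_{s\to s}=\|R^*\|_{s'\to s'}\le\|\Pi\|_{s'\to s'}/\kappa(s')\le A .
\]
Here $A$ does not depend on $s$, because $\kappa$ is continuous and positive on the compact interval $[p',s_0']\subset(1,2)$. The identity $\omega=R(R^*\omega)+(\omega-\Pi\omega)$ now gives $\beta(s)\ge(1+A)^{-1}$.

So on $[s_0,p)$ the continuous function $\beta$ takes no value in $(0,(1+A)^{-1})$, and it is positive at $s_0$. It follows that $\beta\ge(1+A)^{-1}$ throughout. Letting $s\uparrow p$ in \eqref{eq_beta} proves \eqref{Rp}.
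\end{proof}

\begin{remark}
Suppose that $M$ has a positive Green function which tends to zero at infinity. Then $\Pi\omega=du$ with $u\to0$ at infinity. The truncations $(|u|-\epsilon)_+\operatorname{sgn}u$ have compact support, so \eqref{eq_W} follows from \eqref{Pip}. Thus \cite[Lemma 0.1]{AC} holds as stated on such manifolds, which include those of \cite[Theorem 1.2]{He1}.
\end{remark}

\section{Proof of the Main Result: Surfaces with Infinitely Many Ends}

We now prove the converse part of Theorem \ref{thm_main}. We attach two kinds of ends to the hyperbolic plane, which acts on each of them like a Dirichlet boundary condition and keeps them from interacting. An end of the first kind has dimension $\nu\le2$. It removes the one exponent $\nu$ from $\cS$, as in \cite{He1,He2}, and has no effect on $\cH$. An end of the second kind is a long tube opening into a large, almost flat disc. It restricts $\cH$ through a harmonic gradient, as in \cite{CCH}, and has no effect on $\cS$.

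\subsection{The Construction}

Fix $\cR,\cS,\cH$ satisfying (a)--(c). The set $F=(1,2)\setminus\cS$ is closed in $(1,2)$. Let $F_0$ be a countable dense subset of $F$. Put $\mathcal N=F_0\cup\{2\}$ if $\cR=(1,2]$, and $\mathcal N=F_0$ otherwise.

Let $q_0=\inf\cH$. For integers $k\ge10$ set
\[
\ell_k=\log^2k+\begin{cases}k^{2-q_0},&q_0\in\cH,\\ k^{2-q_0}/\log k,&q_0\notin\cH.\end{cases}
\]
Then $\ell_k>5$, and for $1<q<2$,
\begin{equation}\label{eq_ell}
q\in\cH\iff\sup_k\,k^{2-q}/\ell_k<\infty .
\end{equation}

An \emph{end} is a half-cylinder $E=[0,\infty)\times S^1$ with metric $dx^2+r(x)^2d\theta^2$, where $r$ is smooth and non-decreasing, and $r=1$ on $[0,3]$. We take the following ones.

$\bullet$ \textbf{Type I}, one for each $\nu\in\mathcal N$. Here $r(x)=x^{\nu-1}$ for $x\ge4$.

$\bullet$ \textbf{Type II}, one for each $k\ge10$. Here, with $\ell=\ell_k$, we have $r=1$ on $[0,\ell]$ and $r(x)=k\sinh((x-\ell)/k)$ for $x\ge\ell+2$.

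On the remaining intervals we interpolate with uniform bounds on all derivatives. Enumerate the ends as $E_j$. Choose points $o_j\in\mathbb H^2$ at mutual distance at least $10$, and replace each disc $B(o_j,1)$ by $E_j$. Smooth the metric in $B(o_j,2)\setminus B(o_j,1)$ in the same way for every $j$. The result is a complete surface $M$ of bounded geometry. No implicit constant below depends on $j$, unless we have fixed one end.

Let $K_a$ be $M$ with the sets $\{x>a\}$ removed from all ends. Define a $1$-Lipschitz function $\rho$ by $\rho=1$ on $K_0$, by $\rho=1+x$ on ends of type I, and on ends of type II by
\[
\rho=\begin{cases}1+\min(x,\ell-x),&x\le\ell,\\ 1+\min(x-\ell,k),&x\ge\ell.\end{cases}
\]
The curvature of an end is $-r''/r$. Hence the curvature of $M$ is at least $-C\rho^{-2}$.

For $1<q<\infty$ we have
\begin{equation}\label{eq_core}
\|f\|_{L^q(K_5)}\lesssim\|df\|_{L^q(K_5)}\quad\forall f\in W^{1,q}(K_5).
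\end{equation}
Indeed, $K_5$ is bi-Lipschitz to $\mathbb H^2\setminus\bigcup B(o_j,1)$. Extend $f$ across each disc by a fixed extension operator that preserves constants, and use the inequality $\|f\|_q\le q\|df\|_q$ on $\mathbb H^2$. By the trace theorem, the right side of \eqref{eq_core} also controls the $L^q$ norm of $f$ on the union of the circles $\{x=a\}$, for each $0\le a\le5$.

Let $\cD$ be the completion of $\Cc(M)$ for the norm $\|df\|_2$. By \eqref{eq_core} it is a space of functions which are square integrable on $K_5$, and $d\cD$ is the range of $\Pi$. On an end of type II we have $\int dx/r<\infty$. By Cauchy--Schwarz, every $u\in\cD$ therefore tends to zero along almost every ray of such an end, and so does its average over $\theta$.

\subsection{The Reverse Inequality}

\begin{lemma}\label{lem_Hardy}
Let $q\in(1,2)\setminus F$. Then $\|f/\rho\|_q\lesssim\|df\|_q$ for all $f\in\Cc(M)$. If $q>\nu$ for all $\nu\in\mathcal N$, this also holds for all $f\in\cD$ with $df\in L^q$.
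\end{lemma}

\begin{proof}
Let $\sigma>0$ be Lipschitz on an interval $[a,b]$. Put
\[
\Phi=r\sigma^{1-q},\qquad I=\int_a^b|f/\sigma|^qr\,dx,\qquad J=\int_a^b|f'|^qr\,dx .
\]
Integrating $(\Phi|f|^q)'$ and using $\int\Phi|f|^{q-1}|f'|\le I^{1-1/q}J^{1/q}$, we obtain the following, with constants depending only on $q$ and $\delta>0$:
\begin{align}
\Phi'\le-\delta r\sigma^{-q}\quad&\Longrightarrow\quad I\lesssim J+\Phi(a)|f(a)|^q,\label{eq_down}\\
\Phi'\ge\delta r\sigma^{-q},\ f(b)=0\quad&\Longrightarrow\quad I+\Phi(a)|f(a)|^q\lesssim J.\label{eq_up}
\end{align}
We apply these on each ray.

On an end of type I take $a=4$ and $\sigma=x$. Then $\Phi'=(\nu-q)r\sigma^{-q}$, and $|\nu-q|\ge\dist(q,F\cup\{2\})>0$. So \eqref{eq_down} or \eqref{eq_up} applies.

On an end of type II take $a=\ell+2$ and $\sigma=\min(x-\ell,k)$. Since $r'/r\ge1/\sigma$ and $\sigma'\le1$, we have $\Phi'\ge(2-q)r\sigma^{-q}$. So \eqref{eq_up} controls $f/\rho$ for $x\ge\ell+2$, as well as $f(\ell+2)$. It therefore also controls $f$ on $[\ell,\ell+2]$. On each half of the tube $[0,\ell]$, apply \eqref{eq_down} with $r=1$ and $\sigma=\rho$, starting from the nearer endpoint.

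Integrate in $\theta$ and sum over the ends. The remaining boundary terms at $x=0$ and $x=4$, and the integral over $K_5$, are controlled by \eqref{eq_core}. This proves the first claim.

For the second claim, apply the argument to $(|f|-\epsilon)_+$ and let $\epsilon\to0$. This function belongs to $W^{1,q}(K_5)$, since $f\in L^2(K_5)$. It vanishes eventually on almost every ray of type II. On ends of type I only \eqref{eq_down} is used, and it needs no decay.
\end{proof}

\begin{lemma}\label{lem_S}
We have $\cS(M)=\cS$.
\end{lemma}

\begin{proof}
Theorem \ref{thm_He} and Lemma \ref{lem_Hardy} give $\cS\subset\cS(M)$. Since $\cS(M)\cap(1,2)$ is open, it remains to show that $(\mathrm{RR}_\nu)$ fails for each $\nu\in F_0$.

Fix the corresponding end $E$. Let $0\le h\le1$ be smooth, with $h=0$ off $E$ and $h=1$ for $x\ge1$. Let $f_n=h\,\eta(x/n)$, where $0\le\eta\le1$ is smooth, equals $1$ on $[0,1]$ and vanishes beyond $2$. Then $\|df_n\|_\nu\lesssim1$.

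Let $X_t$ be the diffusion generated by $-\Delta$. Off $E$, the probability of ever hitting $E$ is the equilibrium potential of the circle $\partial E$. This potential belongs to $\cD$, so it is square integrable on $K_0$ and not identically $1$. By the maximum principle it is less than $1$ off $E$. Hence, starting on the circle $\{x=4\}$ of $E$, the process has a fixed positive probability of being outside $E$ at all times $t\ge1$.

For $x\ge4$, the radial part of $X_t$ is a Bessel process of dimension $\nu<2$. By scaling, it reaches $4$ from $x$ before time $x^2$ with probability bounded below. So for $z=(x,\theta)\in E$ with $4\le x\le n$, and for $t\ge2x^2$,
\[
f_n(z)-e^{-t\Delta}f_n(z)\ge\mathbb P_z(X_t\notin E)\gtrsim1 .
\]
The left side is non-negative for all $t$, since $f_n(z)=\max f_n$. Thus \eqref{eq_sub} gives $\Delta^{1/2}f_n(z)\gtrsim1/x$, and
\[
\|\Delta^{1/2}f_n\|_\nu^\nu\gtrsim\int_4^nx^{-\nu}x^{\nu-1}dx\to\infty .\qedhere
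\]
\end{proof}

\subsection{The Hodge Projector}

On each end we use the conformal coordinate $s=\int_0^xdy/r(y)$, which ranges over an interval $(0,S)$. If $|\omega|_0$ is the length of a form in the flat metric $ds^2+d\theta^2$, then
\[
\|\omega\|_{L^p(E)}^p=\int|\omega|_0^p\,r^{2-p}\,ds\,d\theta .
\]
For type I we have $S=\infty$, and $\partial_s\log r=r'(x)\le1$ for $x\ge4$.

For type II we have $S=\ell+\log k+O(1)\simeq\ell$, and $r=k/\sinh(S-s)$ for $x\ge\ell+2$. Hence
\begin{equation}\label{eq_r}
r\simeq\max(1,ke^{s-S})\max\big(1,(S-s)^{-1}\big).
\end{equation}
For $1<q<2<p$ this gives
\begin{equation}\label{eq_int}
\int_0^Sr^{2-p}ds\lesssim\ell,\qquad\int_\ell^Sr^{2-q}ds\simeq k^{2-q}.
\end{equation}

Let $\Pi_j$ be the orthogonal projection of $L^2(T^*E_j)$ onto the closure of $d\,\Cc(\mathring E_j)$. By conformal invariance it can be computed in the flat metric.

\begin{lemma}\label{lem_end}
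Let $p>2$ and $q=p'$. Then $\|\Pi_j\|_{p\to p}\lesssim1$ for type I, and $\|\Pi_j\|_{p\to p}\lesssim(1+k^{2-q}/\ell_k)^{1/q}$ for type II.
\end{lemma}

\begin{proof}
Averaging over rotations is a contraction of $L^p$ and commutes with $\Pi_j$. So we may treat invariant forms and forms with zero average separately.

On invariant forms,
\[
\Pi_j(\alpha\,ds+\gamma\,d\theta)=\Big(\alpha-\frac1S\int_0^S\alpha\Big)ds ,
\]
where the mean is absent if $S=\infty$. By H\"older's inequality and \eqref{eq_int}, the rank one term has norm at most
\[
\frac1S\Big(\int_0^Sr^{2-p}ds\Big)^{1/p}\Big(\int_0^Sr^{2-q}ds\Big)^{1/q}\lesssim(1+k^{2-q}/\ell)^{1/q}.
\]

Now let $\omega$ have zero average. Extend it to $\mathbb R\times S^1$ so that it is odd under reflection in $s=0$ and, if $S<\infty$, in $s=S$. Extend $r$ evenly. Then $\Pi_j\omega$ is the restriction of $P\omega=d(\Gamma*d^*\omega)$, computed in the flat metric, where
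\[
\Gamma(s,\theta)=-\frac1{2\pi}\log\Big|\sinh\frac{s+i\theta}2\Big|+\gamma_0(s).
\]
The function $\gamma_0$ has no effect on forms with zero average. We choose it smooth and equal to $|s|/4\pi$ for $|s|\ge1$. Then $\nabla^2\Gamma$ is a Calder\'on--Zygmund kernel near the origin, and is $O(e^{-|s|})$ for $|s|\ge1$.

By \eqref{eq_r} and the bound for type I,
\[
r\simeq r_0(s)\max\big(1,\dist(s,Z)^{-1}\big),
\]
where $\log r_0$ is $1$-Lipschitz. Here $Z=S+2S\mathbb Z$ for type II, and $Z$ is empty for type I. Let $I_m=[m,m+1]\times S^1$.

Since $|t|^{p-2}$ is an $A_p$ weight, $r^{2-p}$ is uniformly $A_p$ on any three consecutive blocks $I_m$. So for $|m-n|\le1$ the operators $1_{I_m}P1_{I_n}$ are uniformly bounded on $L^p(r^{2-p}ds\,d\theta)$, by \cite{CF}. For $|m-n|\ge2$, H\"older's inequality bounds their norms by a constant times
\[
e^{-|m-n|}\Big(\int_{I_m}r^{2-p}\Big)^{1/p}\Big(\int_{I_n}r^{2-q}\Big)^{1/q}\lesssim e^{-|m-n|}\Big(\frac{r_0(n)}{r_0(m)}\Big)^{1-2/p}\le e^{-2|m-n|/p}.
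\]
Summing these bounds, over one period if $S<\infty$, gives $\|\Pi_j\omega\|_p\lesssim\|\omega\|_p$.
\end{proof}

\begin{lemma}\label{lem_glue}
Let $p>2$. If $\sup_j\|\Pi_j\|_{p\to p}<\infty$, then $p\in\cH(M)$.
\end{lemma}

\begin{proof}
Let $\omega\in\Cc(T^*M)$ be real. Put $\omega'=\omega-\sum_j\Pi_j(\omega|_{E_j})$, each term being extended by zero. Then $\|\omega'\|_p\lesssim\|\omega\|_p$. The subtracted terms lie in the range of $\Pi$. So it suffices to estimate $du=\Pi\omega'$, where $u\in\cD$.

Choose a smooth $\chi$, the same on every end, which equals $1$ on $K_{1/2}$ and is supported in $K_1$. Since $\omega'$ is orthogonal to $d\,\Cc(\mathring E_j)$ for every $j$,
\begin{equation}\label{eq_weak}
\langle du,d\phi\rangle=\langle\omega',d(\chi\phi)\rangle\quad\forall\phi\in\cD .
\end{equation}
Put $u_n=\min(|u|,n)$ and $A_n=\int u_n^{p-2}|du|^2$. Applying \eqref{eq_core} with exponent $2$ to $|u|u_n^{(p-2)/2}$ gives
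\[
\int_{K_5}u_n^p\le\int_{K_5}u^2u_n^{p-2}\lesssim A_n<\infty .
\]
Taking $\phi=uu_n^{p-2}$ in \eqref{eq_weak}, we get
\[
A_n\lesssim\int_{K_1}|\omega'|u_n^{p-2}(|du|+|u|)\lesssim A_n^{1/2}\|\omega'\|_p\|u_n\|_{L^p(K_1)}^{(p-2)/2}.
\]
These two estimates give $\|u_n\|_{L^p(K_5)}\lesssim\|\omega'\|_p$, and we may let $n\to\infty$. By \eqref{eq_weak} and interior elliptic estimates, which are uniform in bounded geometry,
\begin{equation}\label{eq_K4}
\|u\|_{W^{1,p}(K_4)}\lesssim\|\omega'\|_p .
\end{equation}

On $E_j\cap\{x>1\}$ the function $u$ is harmonic. In \eqref{eq_weak} take $\phi=\psi u$, where $\psi$ is supported in $E_j\cap\{x\ge2\}$ and equals $1$ for $x\ge3$. The right side vanishes, so
\[
\|du\|_{L^2(E_j\cap\{x>3\})}\lesssim\|u\|_{W^{1,2}(E_j\cap\{2<x<3\})}.
\]
By interior estimates, the left side also controls the supremum of $|du|$ on $E_j\cap\{x\ge4\}$. Since $p>2$, it follows that
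\[
\|du\|_{L^p(E_j\cap\{x>4\})}\lesssim\|u\|_{W^{1,p}(E_j\cap\{2<x<3\})}.
\]
Sum the $p$th powers over $j$ and use \eqref{eq_K4}.
\end{proof}

\begin{lemma}\label{lem_H}
We have $\cH(M)=\cH$.
\end{lemma}

\begin{proof}
The inclusion $\cH\subset\cH(M)$ follows from \eqref{eq_ell} and the last two lemmas.

Conversely, let $q\in\cH(M)$ with $q<2$. Let $\omega$ equal $dx$ on the tube $\{0<x<\ell\}$ of an end of type II, and zero elsewhere. Then $\|\omega\|_q^q=\|\omega\|_2^2=2\pi\ell$. Write $\Pi\omega=du$ with $u\in\cD$, and let $\bar u(s)$ be the average of $u$ over $\theta$ on this end.

Testing with functions of $s$ shows that $\bar u'=1_{(0,\ell)}-c$ for a constant $c$. Since $\bar u(S)=0$, we have $cS=\ell+\bar u(0)$. By \eqref{eq_core}, $|\bar u(0)|\lesssim\|du\|_2\lesssim\sqrt\ell$. Hence $c\gtrsim1$ for large $k$, and \eqref{eq_int} gives
\[
k^{2-q}\lesssim c^q\int_\ell^Sr^{2-q}ds\lesssim\|du\|_q^q\lesssim\ell_k .
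\]
By \eqref{eq_ell}, $q\in\cH$.
\end{proof}

\subsection{The Riesz Transform}

\begin{proof}[Proof of Theorem \ref{thm_main}, second part]
We first show that $\cR(M)=\cR$.

\textbf{Case 1.} Suppose $\cR=(1,2]$, so that there is an end $E$ of type I with $\nu=2$. Define $h$ on this end as in Lemma \ref{lem_S}. Logarithmic cut-offs show that $h\in\cD$. Thus $dh\in\Cc(T^*M)$ and $\Pi dh=dh$.

If \eqref{Rp} held for some $p>2$, Lemma \ref{lem_AC} would give $f_n\in\Cc$ with $df_n\to dh$ in $L^q$, where $q=p'<2$. By \eqref{eq_core}, applied to $f_n-h$, we would have $f_n\to1$ in $L^q$ of the circle $\{x=4\}$ of $E$. But $dh=0$ for $x\ge4$, so \eqref{eq_up} gives $f_n\to0$ on that circle. This contradiction shows that $\cR(M)=(1,2]$.

\textbf{Case 2.} Otherwise $\cR$ is given by \eqref{eq_formula}, and $\mathcal N=F_0$. By the first part of the theorem and Lemmas \ref{lem_S} and \ref{lem_H}, we have $\cR(M)\subset\cR$.

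Let $p\in\cR$ with $p>2$, and put $q=p'$. Then \eqref{Pip} and $(\mathrm{RR}_q)$ hold, and $q>\nu$ for all $\nu\in\mathcal N$. For $\omega\in\Cc(T^*M)$ write $\Pi\omega=du$ with $u\in\cD$. Then $du\in L^q$, so $u/\rho\in L^q$ by Lemma \ref{lem_Hardy}.

Fix $o\in K_0$, and let $\eta_n=\eta(\dist(o,\cdot)/n)$ with $\eta$ as before. Since $\rho\le1+\dist(o,\cdot)$, we have $|d\eta_n|\lesssim1/\rho$. By dominated convergence, $d(\eta_nu)\to du$ in $L^q$. This proves \eqref{eq_W}, and Lemma \ref{lem_AC} gives $p\in\cR(M)$.

This settles $N=2$. For $N>2$ take the product of $M$ with a flat torus $\mathbb T^{N-2}$. Averaging over the torus is a contraction of $L^p$ and commutes with $d$, $\Delta$, $R$ and $\Pi$. On invariant functions and forms, the three inequalities reduce to those of $M$.

On functions with zero average, the heat semigroup decays exponentially in $L^p$, so $\|f\|_p\lesssim\|\Delta^{1/2}f\|_p$. Also $\|f\|_p\lesssim\|df\|_p$, by the Poincar\'e inequality of the torus. Since the Ricci curvature is bounded below, Bakry's theorem \cite{B} gives
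\[
\|df\|_p+\|f\|_p\simeq\|\Delta^{1/2}f\|_p+\|f\|_p\quad\forall\,1<p<\infty .
\]
So on the zero average part, both inequalities hold for all $p$, and so does the estimate for $\Pi=RR^*$. The product therefore has the same three sets as $M$.
\end{proof}

We note two consequences. The first is obtained by taking $\cS=\cH=(1,\infty)$ and $\cR=(1,2]$.

\begin{corollary}
There is a complete surface of bounded geometry on which \eqref{RRp} and \eqref{Pip} hold for all $1<p<\infty$, while \eqref{Rp} fails for all $p>2$.
\end{corollary}

The second lists the possible answers to Strichartz's question.

\begin{corollary}
A set $\mathcal E\subset(1,\infty)$ is the set of exponents for which $\|df\|_p\simeq\|\Delta^{1/2}f\|_p$ on $\Cc(M)$, for some $M$, if and only if the following hold: $\mathcal E\cap(1,2)$ is open, $I=\mathcal E\cap[2,\infty)$ is an interval containing $2$, and $I'=\{p':p\in I\}$ is contained in $\mathcal E$.
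\end{corollary}

\begin{proof}
The set in question is $\cR(M)\cap\cS(M)$, so the conditions are necessary. Conversely, apply Theorem \ref{thm_main} with $\cH=I\cup I'$, $\cS=\mathcal E\cup[2,\infty)$ and $\cR=(1,2]\cup I$.
\end{proof}

\section{Reverse Riesz under Gaussian Bounds}

In this section we prove Theorem \ref{thm_doubling}. The ends of type I are replaced by long segments in the plane along which a weight degenerates. We need the following variant of the argument of \cite[Section 1]{AC}. In it, the Poincar\'e inequality is replaced by a pointwise gradient in the sense of Haj\l asz \cite{Ha}.

\begin{lemma}\label{lem_Haj}
Assume \eqref{D} and \eqref{DUE}, and let $1<q<2$. Let $f\in\Cc(M)$, and let $G\in L^q$ be lower semicontinuous with $|df|\le G$ and
\[
|f(y)-f(z)|\le\dist(y,z)\,(G(y)+G(z))\quad\forall y,z\in M .
\]
Then $\|\Delta^{1/2}f\|_q\lesssim\|G\|_q$.
\end{lemma}

\begin{proof}
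For $\lambda>0$ the set $\Omega=\{G>\lambda\}$ is open and has finite measure, whereas $\mu(M)=\infty$. Extend $f|_{\Omega^c}$ to a bounded $2\lambda$-Lipschitz function $g$, and put $b=f-g$. Then $b,g\in W^{1,2}(M)$ and $b=0$ off $\Omega$. With $\delta=\dist(\cdot,\Omega^c)$, we have
\[
|b|\le4\delta G,\qquad|dg|\le2\min(G,\lambda)\quad\text{a.e.}
\]
The hypotheses imply the Gaussian upper bound for $h_t$ \cite{G}. Hence $e^{-t\Delta}1_{\Omega^c}\lesssim\min(1,t/\delta^2)$. By \eqref{eq_sub} and the symmetry of the heat kernel,
\[
\int_{\Omega^c}|\Delta^{1/2}b|\lesssim\int_\Omega|b|\int_0^\infty e^{-t\Delta}1_{\Omega^c}\,\frac{dt}{t^{3/2}}\lesssim\int_\Omega\frac{|b|}\delta\lesssim\int_\Omega G .
\]
Since $\|\Delta^{1/2}g\|_2=\|dg\|_2$, we conclude that
\[
\mu\{|\Delta^{1/2}f|>\lambda\}\lesssim\frac1\lambda\int_{\{G>\lambda\}}G+\frac1{\lambda^2}\int\min(G,\lambda)^2 .
\]
Multiply by $\lambda^{q-1}$ and integrate in $\lambda$.
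\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_doubling}]
The set $U$ must be open by Theorem \ref{thm_main}(b). Under \eqref{D} and \eqref{P2} it contains some interval $(2-\epsilon,2)$, by \cite[Theorem 0.4]{AC} and duality.

Conversely, let $U$ be open and put $F=(1,2)\setminus U$. If $F$ is empty, the flat metric will do. Otherwise let $(\nu_k)_{k\ge1}$ be a sequence in $F$ which takes each value in a countable dense subset of $F$ infinitely often.

\textbf{Step 1. The metric.} Let $L_k=100k$. Choose points $c_k=(a_k,0)\in\mathbb R^2$ such that the discs $B(c_k,100L_k)$ are disjoint. Put
\[
\Sigma_k=[a_k-L_k,a_k+L_k]\times\{0\},\qquad\sigma_k=1+\dist(\cdot,\Sigma_k),\qquad\rho=\min_k\sigma_k .
\]
Fix a smooth $\psi\ge0$ with $\psi(t)=0$ for $t\le0$ and $\psi(t)=t$ for $t\ge1$. Fix a smooth concave $\zeta$ with $\zeta(t)=t$ for $t\le3/4$ and $\zeta(t)=1$ for $t\ge5/4$. Set
\[
\tau_k=\big(1+x_2^2+\psi(|x_1-a_k|-L_k)^2\big)^{1/2}\simeq\sigma_k,\qquad w_k=\zeta(\tau_k/L_k)^{\nu_k-1}.
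\]
Then $0<w_k\le1$, and $w_k=1$ outside $B(c_k,3L_k)$. For $\cK\subset\mathbb N$ let $w_\cK=\prod_{k\in\cK}w_k$, and write $w=w_{\mathbb N}$. These weights are even in $x_2$, and
\begin{equation}\label{eq_w}
|\nabla^i\log w_\cK|\lesssim\rho^{-i}\quad(i=1,2),\qquad0\le x_2\,\partial_2\log w_\cK\le\sup_{k\in\cK}\nu_k-1 .
\end{equation}
Let $M=\mathbb R^2\times S^1$ with the metric $dx^2+w(x)^2d\theta^2$. Its curvature is $O(\rho^{-2})$. Its distance differs from $|x-y|$ by at most $\pi$.

We claim that, in terms of the Muckenhoupt classes of $\mathbb R^2$,
\begin{equation}\label{eq_Aq}
\sup_{k\in\cK}\nu_k<q\quad\Longrightarrow\quad w_\cK\in A_q .
\end{equation}
Consider a disc $B(x,t)$, and note that $\rho(y)\ge1+|y_2|$. If $|x_2|\ge2t$, then $w_\cK$ is comparable to a constant on the disc. Otherwise put $W=w_\cK(x_1,3t)$ and $a=\sup_\cK\nu_k-1$. By \eqref{eq_w}, we have $W(|y_2|/t)^a\lesssim w_\cK(y)\lesssim W$ on the disc. Since $a<q-1$, this gives \eqref{eq_Aq}.

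\textbf{Step 2. Heat kernel bounds.} On balls of bounded radius, doubling and the Poincar\'e inequality follow from the curvature bound \cite{SC}. For $t\ge1$, \eqref{eq_w} gives
\[
V((x,\theta),t)\simeq t^2w(x_1,|x_2|+t),
\]
and hence \eqref{D}.

Let $Q$ be a dyadic square of side $t\ge1$. It lies on one side of the $x_1$-axis. On the half of $Q$ farther from the axis, $w$ is comparable to a constant, and $w$ does not decrease along vertical segments leading into that half. Also, the circles have length at most $2\pi$. Integrating along these circles and segments, we see that $Q\times S^1$ satisfies the $L^2$ Poincar\'e inequality with constant $Ct^2$.

So for every $t>0$, $M$ has a cover of bounded overlap by sets of diameter $\lesssim t$ and Poincar\'e constant $\lesssim t^2$, each of measure $\simeq V(y,t)$ for its points $y$. For $t<1$ we use balls.

Now let $\Omega\subset B=B(z,t_0)$ be open. Take $t=Ct_0(\mu(\Omega)/\mu(B))^{1/n}$, where $n$ is a doubling exponent and $C$ is large. By doubling and reverse doubling, each set of the cover that meets $\Omega$ has measure at least $2\mu(\Omega)$. Therefore $\|f\|_2\lesssim t\|df\|_2$ for $f\in\Cc(\Omega)$. This is the relative Faber--Krahn inequality, which implies \eqref{DUE} \cite{G}.

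If $\sup F<2$, then $w\in A_2$ by \eqref{eq_Aq}. The weighted Poincar\'e inequality on discs \cite{FKS}, together with the one on the circles, gives \eqref{P2} with a dilated ball on the right side. Under \eqref{D} the dilation can be removed \cite{SC}.

\textbf{Step 3. The inequality for $q\in U$.} Here $|\nu_k-q|\ge\dist(q,F)>0$ for all $k$. Let $\cK=\{k:\nu_k<q\}$. Given $f\in\Cc(M)$, let $\bar f(x)$ be its average over $\theta$, and put $f^\perp=f-\bar f$. Then
\[
\|df^\perp\|_q+\|f^\perp/\rho\|_q\lesssim\|df\|_q .
\]

For $k\notin\cK$ put $f_k=\phi_k(\bar f-m_k)$. Here $\phi_k\in\Cc(B(c_k,5L_k))$ equals $1$ on $B(c_k,3L_k)$ and satisfies $|\nabla\phi_k|\lesssim1/L_k$. The number $m_k$ is the mean of $\bar f$ on the annulus between these two discs. Only finitely many $f_k$ are non-zero. Since $w=1$ on the annuli, the usual Poincar\'e inequality gives
\[
\sum_k\|df_k\|_q^q\lesssim\|df\|_q^q .
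\]
The function $\sigma_k$ is convex, and $|\nabla\sigma_k|=1$ almost everywhere. So, in the sense of distributions,
\[
\operatorname{div}(\sigma_k^{\nu_k-q}\nabla\sigma_k)\ge(\nu_k-q)\sigma_k^{\nu_k-q-1}.
\]
Test this against $|f_k|^q$ and use H\"older's inequality. On the support of $f_k$ we have $\rho=\sigma_k$ and $w\simeq(\sigma_k/L_k)^{\nu_k-1}$, so we obtain $\|f_k/\rho\|_q\lesssim\|df_k\|_q$. Theorem \ref{thm_He} now gives
\[
\Big\|\Delta^{1/2}\Big(f^\perp+\sum_{k\notin\cK}f_k\Big)\Big\|_q\lesssim\|df\|_q .
\]

It remains to treat $f_0=\bar f-\sum_{k\notin\cK}f_k$. Let $G$ be a large constant times the uncentred Euclidean maximal function of $|\nabla f_0|$. Then $G$ satisfies the pointwise hypotheses of Lemma \ref{lem_Haj} for $f_0$; see \cite{Ha}. We have $w\le w_\cK$, and $\nabla f_0=0$ wherever $w\ne w_\cK$. By \eqref{eq_Aq} and Muckenhoupt's theorem,
\[
\|G\|_{L^q(w)}\le\|G\|_{L^q(w_\cK)}\lesssim\|\nabla f_0\|_{L^q(w_\cK)}=\|\nabla f_0\|_{L^q(w)}\lesssim\|df\|_q .
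\]
Lemma \ref{lem_Haj} completes the proof of $(\mathrm{RR}_q)$.

\textbf{Step 4. Failure on $F$.} By Theorem \ref{thm_main}(b), it suffices to consider a value $\nu$ which the sequence $(\nu_k)$ takes infinitely often. Constants may now depend on $\nu$. Let $\nu_k=\nu$ and $L=L_k$. On $B(c_k,L/2)$ we have $w=L^{1-\nu}(1+x_2^2)^{(\nu-1)/2}$. Put
\[
f(x)=\phi\big((x-c_k)/L\big)\,h(x_2),
\]
where $0\le\phi,h\le1$ are fixed smooth functions. We take $\phi$ supported in $B(0,1/2)$ and equal to $1$ on $B(0,1/4)$. We take $h(t)=0$ for $t\le0$ and $h(t)=1$ for $t\ge1$. Then $\|df\|_\nu^\nu\lesssim L^{2-\nu}$.

Until it leaves $B(c_k,L/2)$, the planar projection of the diffusion on $M$ agrees with the diffusion on $\mathbb R^2$ with weight $(1+x_2^2)^{(\nu-1)/2}$. Since $\nu<2$, this weight is in $A_2$, so that diffusion has two-sided Gaussian bounds \cite{FKS,SC}.

Start it at a point $x$ with $|x_1-a_k|\le L/8$ and $1\le x_2\le\epsilon L$, and let $x_2^2\le t\le2x_2^2$. At time $t$ it lies in the lower half-plane with probability at least some $c_0>0$. It has left $B(c_k,L/2)$ by time $t$ with probability $\lesssim\epsilon^2$. For a small fixed $\epsilon$ we therefore have $f(x)-e^{-t\Delta}f(x)\ge c_0/2$.

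As $f(x)=\max f$, formula \eqref{eq_sub} gives $\Delta^{1/2}f(x)\gtrsim1/x_2$. Hence
\[
\|\Delta^{1/2}f\|_\nu^\nu\gtrsim L\int_1^{\epsilon L}y^{-\nu}(y/L)^{\nu-1}dy=L^{2-\nu}\log(\epsilon L).
\]
Since $L$ can be taken arbitrarily large, $(\mathrm{RR}_\nu)$ fails. Thus $\cS(M)\cap(1,2)=U$.
\end{proof}

\end{document}
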